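\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ho}{\mathcal{H}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\lev}{lev}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\begin{document}
\sloppy
\title[Localization of zeros without separation]{Localization of zeros for Cauchy transforms with arbitrary poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

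\begin{abstract}
Abakumov, Baranov and Belov proved that a regular de Branges space with power separated spectrum has the localization property for zeros if and only if its Hamiltonian consists of indivisible intervals accumulating only on the left. We prove this with no condition on the spectrum. It follows from a theorem on spaces of Cauchy transforms with an arbitrary discrete set of poles in the complex plane. The zeros of any two elements of such a space are comparable if and only if its nearly invariant subspaces form a well-ordered chain with one-dimensional steps, and if and only if no nonzero element stays in the space after multiplication by all polynomials. In the original setting we also give an explicit criterion of localization in terms of the measure, and show that every nonzero countable ordinal is the order type of a family of attraction sets.
\end{abstract}

\keywords{Cauchy transforms, de Branges spaces, nearly invariant subspaces, canonical systems, analytic capacity, polynomial approximation}
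\subjclass{30D15, 30E20, 46E22, 34B20, 41A30}

\maketitle

\section{Introduction and main results}

When the masses of a discrete measure decrease fast enough, the zeros of its Cauchy transforms cannot be placed freely: all but finitely many of them are forced into tiny neighborhoods of the support. E.~Abakumov, A.~Baranov and Yu.~Belov \cite{ABB1} discovered that, for measures on the real line, this localization of zeros reflects the structure of the chain of de Branges subspaces, and hence of the Hamiltonian of a canonical system. In \cite{ABB3} they extended the equivalent forms of localization and the ordering theorem for zeros to measures in the plane. Baranov \cite{Bar} described the strongest form of localization in the plane in terms of nearly invariant subspaces.

All these results require the support $T$ of the measure to be {\it power separated}:
$$
\dist(t,T\setminus\{t\})\ge c(1+|t|)^{-N},\qquad t\in T,
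$$
for some $c,N>0$. The purpose of this paper is to dispense with this hypothesis. We show that the correspondence between localization and canonical systems holds for every real spectrum (Theorems \ref{dbthm} and \ref{canthm}). Behind it is a structure theorem valid for every discrete set in the plane, without any restriction on separation, growth or location (Theorem \ref{main}).

\subsection{The spaces of Cauchy transforms}
Let $T\subset\CC$ be an infinite set without finite accumulation points. Let $\mu$ be a measure on $T$ with masses $\mu(t)>0$, such that $\int(1+|t|^2)^{-1}d\mu(t)<\infty$. Fix an entire function $A$ with simple zeros and zero set $T$. We write $\Ca\nu(z)=\int\frac{d\nu(t)}{z-t}$ for the Cauchy transform of a measure $\nu$, and consider the {\it Cauchy--de Branges space}
$$
\ho=\ho(T,A,\mu):=\bigl\{F=A\cdot\Ca(u\mu):\ u\in L^2(\mu)\bigr\},\qquad \|F\|:=\|u\|_{L^2(\mu)},
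$$
see \cite{BMS,ABB2}. Its elements are entire functions, and the choice of $A$ does not affect their zeros.

A closed subspace $X\subset\ho$ will be called {\it nearly invariant} if $F(z)/(z-w)\in X$ whenever $F\in X$, $w\in\CC$ and $F(w)=0$. The space $\ho$ itself has this property. A nonzero nearly invariant subspace has no common zeros. In general such subspaces are not ordered by inclusion \cite[Theorem 1.5]{ABB2}.

\subsection{Localization and mutual localization}
Among the conditions shown to be equivalent in \cite{ABB1,ABB3}, the following one does not mention $T$ at all.

\begin{definition}
The space $\ho$ has the localization property if there is an unbounded set $S\subset\CC$ on which every nonzero $F\in\ho$ has only finitely many zeros.
\end{definition}

If $T$ is extremely dense in the whole plane, there may be no room for such a set $S$. It is then natural to compare the elements of $\ho$ with one another.

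\begin{definition}
The space $\ho$ has the mutual localization property if for any nonzero $F,G\in\ho$ at least one of the meromorphic functions $F/G$ and $G/F$ has all but finitely many of its zeros within distance $1$ of its poles.
\end{definition}

Here is our main result. We denote by $\PP$ the set of all polynomials.

\begin{theorem}\label{main}
For an arbitrary space $\ho=\ho(T,A,\mu)$ the following statements are equivalent:
\begin{enumerate}
\item $\ho$ has the mutual localization property;
\item for any nonzero $F,G\in\ho$ one of the functions $F/G$ and $G/F$ has the following property: for every $M>0$, all but finitely many of its zeros $z$ can be matched with distinct poles $z'$ so that $|z-z'|\le|z|^{-M}$ \textup(multiplicities are counted\textup);
\item every nonzero nearly invariant subspace of $\ho$ contains a nearly invariant subspace of codimension $1$;
\item there is a countable ordinal $\lambda$ such that all nearly invariant subspaces of $\ho$ form one decreasing chain $\{\ho_\alpha\}_{\alpha\le\lambda}$, with $\ho_0=\ho$, $\ho_\lambda=\{0\}$ and $\dim\ho_\alpha/\ho_{\alpha+1}=1$ for $\alpha<\lambda$;
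\item there is no nonzero $F$ such that $F\cdot\PP\subset\ho$;
\item if $t^ku\in L^2(\mu)$ and $\int t^ku\,d\mu=0$ for all $k\ge0$, then $u=0$.
\end{enumerate}
\end{theorem}

The two kinds of localization coincide under a very mild condition on $T$: there exist $M>0$ and points $w_j\to\infty$ such that
\begin{equation}\label{holes}
\#\bigl(T\cap D(w_j,|w_j|^{-M})\bigr)\le\exp(|w_j|^M).
\end{equation}
This holds for every $T\subset\RR$, for every power separated $T$, and whenever $\log\#(T\cap D(0,r))$ grows at most polynomially.

\begin{theorem}\label{compare}
\begin{enumerate}
\item For any $T$, the localization property implies the mutual localization property.
\item If $T$ satisfies \eqref{holes}, the two properties are equivalent.
\item There is a space with the mutual localization property but without the localization property.
\end{enumerate}
\end{theorem}

Thus, in the plane, localization in the original sense always implies the chain structure, while the converse needs some hypothesis on $T$. We do not claim that \eqref{holes} is the weakest one.

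By (vi), density of the polynomials in $L^2(\mu)$ implies mutual localization. It corresponds to the shortest possible chain; for power separated $T$ this is \cite[Theorem 1.9]{Bar}.

\begin{corollary}\label{strong}
For arbitrary $T$, the polynomials belong to $L^2(\mu)$ and are dense there if and only if condition {\rm(iv)} of Theorem \ref{main} holds with $\lambda=\omega$.
\end{corollary}

\subsection{Location of the zeros}
Assume that the conditions of Theorem \ref{main} hold. Each nonzero $F\in\ho$ lies in $\ho_\alpha\setminus\ho_{\alpha+1}$ for exactly one $\alpha$. We call this ordinal the {\it level} of $F$ and denote it by $\lev F$. Let $n_F(U)$ be the number of zeros of $F$ in a set $U$, counted with multiplicities, and put
$$
V_M:=\bigcup_{t\in T}D\bigl(t,(1+|t|)^{-M}\bigr).
$$

\begin{theorem}\label{zeros}
Let $\ho$ have the mutual localization property, let $M>0$, and let $F,G\in\ho$ be nonzero functions with $\lev F\le\lev G$. Then:
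\begin{enumerate}
\item all but finitely many zeros of $F$ and $G$ lie in $V_M$;
\item $n_G(U)\le n_F(U)\le\#(T\cap U)$ for all but finitely many bounded components $U$ of $V_M$;
\item if all components of $V_M$ are bounded, then $n_G(U)=n_F(U)$ for all but finitely many of them if and only if $\lev G=\lev F+j$ for some finite $j$.
\end{enumerate}
\end{theorem}

For power separated $T$ and large $M$, all but finitely many components of $V_M$ are single discs. Then (ii) contains the ordering theorems of \cite{ABB1,ABB3}, as well as the finiteness of the set of multiple zeros. The latter property does depend on separation (see Remark \ref{mult}).

\subsection{De Branges spaces and canonical systems}
Let $E$ be an entire function without real zeros such that $|E(z)|>|E^*(z)|$ in the upper half-plane, where $E^*(z)=\overline{E(\bar z)}$, and let $\ho(E)$ be the corresponding de Branges space \cite{dB}. The infinite-dimensional spaces $\ho(E)$ are precisely the spaces $\ho(T,A,\mu)$ with $T\subset\RR$ and $A=A^*$. A {\it de Branges subspace} is a subspace which is itself of the form $\ho(E_1)$ with the inherited norm.

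\begin{theorem}\label{dbthm}
For any infinite-dimensional de Branges space $\ho(E)$ the following statements are equivalent:
\begin{enumerate}
\item $\ho(E)$ has the localization property;
\item every nonzero $F\in\ho(E)$ has only finitely many zeros on the imaginary axis;
\item every de Branges subspace of $\ho(E)$ of dimension greater than $1$ contains a de Branges subspace of codimension $1$.
\end{enumerate}
\end{theorem}

Let $H$ be a Hamiltonian on $[0,L]$, that is, a measurable function whose values are real nonnegative $2\times2$ matrices of trace $1$. Consider the solution of the canonical system
$$
Y'(x,z)J=zY(x,z)H(x),\qquad Y(0,z)=I,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
$$
and put $E_x=A_x-iB_x$, where $(A_x,B_x)$ is the first row of $Y(x,\cdot)$. As usual, we assume that $E_x\not\equiv1$ for $x>0$. An {\it indivisible interval} is a maximal open interval on which $H$ equals a constant matrix of rank one almost everywhere.

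\begin{theorem}\label{canthm}
An infinite-dimensional space $\ho(E_L)$ has the localization property if and only if every $x\in(0,L]$ is an inner point or the right endpoint of an indivisible interval.
\end{theorem}

In the terminology of \cite{ABB1}, the condition says that $H$ consists of indivisible intervals accumulating only on the left. For power separated spectra, the equivalence (i)$\Longleftrightarrow$(iii) of Theorem \ref{dbthm} and Theorem \ref{canthm} are \cite[Theorems 1.5 and 1.7(i)]{ABB1}.

\subsection{Attraction sets}
Let $T$ be power separated and let $\ho$ have the localization property. For a nonzero $F\in\ho$ and a large $M$, let $T_F$ be the set of those $t\in T$ for which the disc $D(t,(1+|t|)^{-M})$ contains a zero of $F$. The sets $T_F$, considered up to finite sets, do not depend on $M$ and are called {\it attraction sets}. By Theorem \ref{zeros} they are well ordered by reverse inclusion, and they correspond to the ordinals $\xi$ with $\omega\xi<\lambda$.

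The spaces with finitely many attraction sets were described in \cite[Theorems 1.4 and 6.1]{ABB1}, and the case of infinitely many was left there as a problem. For real $T$, condition (vi) leads to an explicit description that covers all cases at once.

An entire function $B$ is of {\it Hamburger class} if it is transcendental, of zero exponential type, real on $\RR$, has only real simple zeros, and $|B'|$ grows faster than any power along its zero set $\ZZ_B$. Denote by $\mathfrak B(T)$ the set of such functions with $\ZZ_B\subset T$, and put
$$
\kappa(B):=\liminf_{t\in\ZZ_B,\ |t|\to\infty}\frac{\log\bigl(\mu(t)|B'(t)|^2\bigr)}{\log|t|}\in[-\infty,+\infty].
$$

\begin{theorem}\label{crit}
Let $T\subset\RR$ and $\sum_{t\in T}(1+|t|)^{-K}<\infty$ for some $K$.
\begin{enumerate}
\item The space $\ho$ has the localization property if and only if $\kappa(B)<+\infty$ for every $B\in\mathfrak B(T)$.
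\item If this is the case and $T$ is power separated, then the attraction sets are $T$ and the sets $T\setminus\ZZ_B$, where $B\in\mathfrak B(T)$ and
\begin{equation}\label{series}
\sum_{t\in\ZZ_B}\frac1{\mu(t)|B'(t)|^2}<\infty.
\end{equation}
\end{enumerate}
\end{theorem}

That every attraction set has this form was already shown in \cite{ABB1}; the new part is the criterion (i). It allows us to prove that well-ordering and countability are the only restrictions on the order type, even for a prescribed support such as $T=\mathbb Z$.

\begin{theorem}\label{types}
Let $T\subset\RR$ be power separated and let $\theta\ge1$ be a countable ordinal. There is a measure $\mu$ on $T$ such that $\ho(T,A,\mu)$ has the localization property and its attraction sets, ordered by reverse inclusion, have order type $\theta$.
\end{theorem}

The proofs in \cite{ABB1,ABB3} move zeros by means of lacunary products and estimate the result on $T$ using the separation. We proceed differently. The chain is obtained by repeatedly passing to the closure of the domain of multiplication by $z$, and the zeros of a function are read off from the functionals which annihilate the next members of the chain. Growth conditions are replaced by X.~Tolsa's estimates of analytic capacity.

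\medskip
\textbf{Notations.} The open disc with center $w$ and radius $r$ is denoted by $D(w,r)$, and the total variation of a measure $\nu$ by $\|\nu\|$. We write $a\lesssim b$ if $a\le Cb$ with a constant $C$ independent of the running variable, and $a\asymp b$ if $a\lesssim b\lesssim a$. Statements from \cite{ABB1,ABB2,Bar} are numbered as in the arXiv versions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Cauchy transforms outside small sets}

We use three properties of the analytic capacity $\gamma$ of compact sets. Here $c$ is an absolute constant.
\begin{itemize}
\item If $K$ is connected, then $\gamma(K)\ge\frac14\diam K$ (see \cite[Chapter 1]{T2}).
\item $\gamma(K_1\cup\dots\cup K_m)\le c\sum_j\gamma(K_j)$ (Tolsa \cite{T1}).
\item If $\nu$ is a finite complex measure, $K$ does not meet its support, and $|\Ca\nu|\ge s>0$ on $K$, then $\gamma(K)\le c\|\nu\|/s$. This is \cite[Proposition 4.16]{T2} combined with the comparability of $\gamma$ and $\gamma_+$ proved in \cite{T1}.
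\end{itemize}
Consequently, if $\nu_1,\dots,\nu_m$ are finite measures on $T$ and $K\subset\CC\setminus T$ is an arc, then
\begin{equation}\label{arc}
\diam K\cdot\min_{z\in K}\max_j|\Ca\nu_j(z)|\le4c^2\sum_j\|\nu_j\|.
\end{equation}
This way of controlling Cauchy transforms is familiar from the theory of polynomial approximation in the mean, see \cite{ARS,Y}.

\begin{lemma}\label{small}
Let $\nu_1,\dots,\nu_m$ be finite complex measures on $T$, let $M\ge-1$ and $\eps>0$. There is an open set $\Omega\supset T\cup\{0\}$ such that
$$
\Bigl|\Ca\nu_j(z)-\frac{\nu_j(\CC)}z\Bigr|\le\eps|z|^M,\qquad z\notin\Omega,\quad 1\le j\le m,
$$
and the components of $\Omega$ which meet the circle $|z|=R$ have diameter $o(R^{-M})$, uniformly as $R\to\infty$.
\end{lemma}

In particular, the union of the components which meet a given bounded set is bounded.

\begin{proof}
Adding one more measure, we may assume that each point of $T$ is an atom of some $\nu_j$. Put $e_j(z)=\Ca\nu_j(z)-\nu_j(\CC)/z$. Then the set
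$$
\Omega:=D(0,1)\cup T\cup\bigl\{z\notin T\cup\{0\}:\ \max_j|e_j(z)|>\eps|z|^M\bigr\}
$$
is open. Let $\nu_j^R$ be the restriction of $\nu_j$ to $\{|t|>R/4\}$. By dominated convergence,
$$
e_j(z)-\Ca\nu_j^R(z)=\int_{|t|\le R/4}\frac{t\,d\nu_j(t)}{z(z-t)}-\frac{\nu_j^R(\CC)}z=o(R^{-1})
$$
uniformly in the annulus $R/2\le|z|\le2R$. Since $M\ge-1$, for large $R$ we have $\max_j|\Ca\nu_j^R|\gtrsim R^M$ on the part of $\Omega\setminus T$ in this annulus. By \eqref{arc}, any arc in this part has diameter less than
$$
d:=CR^{-M}\sum_j\|\nu_j^R\|=o(R^{-M}),
$$
where $C$ does not depend on $R$. For large $R$ we have $0<d<R/4$.

Let $U$ be a component of $\Omega$ containing a point $z_0$ with $|z_0|=R$. The set $U\setminus T$ is open, connected and dense in $U$. If $U$ were not contained in $\overline{D(z_0,2d)}$, then $U\setminus T$ would contain an arc joining $D(z_0,d)$ to the circle $|z-z_0|=2d$ inside this closed disc. Such an arc has diameter at least $d$, which is impossible. Hence $\diam U\le4d$.
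\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Structure of nearly invariant subspaces}

In this section we prove that conditions (iii)--(vi) of Theorem \ref{main} are equivalent.

\subsection{Preliminaries}
For $F=A\,\Ca(u\mu)\in\ho$ we write $u=u_F$. Comparing residues, we see that
$$
u_F(t)=\frac{F(t)}{A'(t)\mu(t)},\qquad t\in T.
$$
In particular, $u_{pF}=pu_F$ if $p\in\PP$ and $F,pF\in\ho$. If $tu\in L^2(\mu)$, then $u\in L^1(\mu)$ and $z\,\Ca(u\mu)=\Ca(tu\mu)+\int u\,d\mu$. So, for $F\in\ho$, we have $zF\in\ho$ if and only if $tu_F\in L^2(\mu)$ and $\int u_F\,d\mu=0$. By induction, this proves (v)$\Longleftrightarrow$(vi).

By the closed graph theorem, division by $z-w$ is a bounded operator from $\{F\in\ho:F(w)=0\}$ to $\ho$. For $h\in L^2(\mu)$ and $F\in\ho$ put
$$
\ell_h(F):=\int hu_F\,d\mu,\qquad \Ca_hF:=\Ca(hu_F\mu).
$$
Every continuous functional on $\ho$ is of the form $\ell_h$. Note that $\Ca_hF$ is the Cauchy transform of a finite measure with total mass $\ell_h(F)$.

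For a nearly invariant subspace $X$ define
$$
D_X:=\{F\in X:\ zF\in X\},\qquad X':=\overline{D_X}.
$$
If $F\in X$ and $F(w)=0$, then $F/(z-w)\in D_X$. Therefore {\it every closed subspace between $X'$ and $X$ is nearly invariant}.

\begin{lemma}\label{psi}
Let $X\ne\{0\}$ be nearly invariant and let $\ell_h$ vanish on $X'$. There is an entire function $\psi$ such that
\begin{equation}\label{Phi}
\Phi_F:=\frac{\psi F}A-\Ca_hF
\end{equation}
is entire for every $F\in\ho$, and $\Phi_F\equiv0$ for $F\in X$.
\end{lemma}

\begin{proof}
For $F,G\in X$ and $w\notin T$ the function $(G(w)F-F(w)G)/(z-w)$ lies in $D_X$. Applying $\ell_h$ to it, we get
\begin{equation}\label{ratio}
G(w)\,\Ca_hF(w)=F(w)\,\Ca_hG(w).
\end{equation}
Hence $\psi:=A\,\Ca_hG/G$ does not depend on the choice of a nonzero $G\in X$. Its numerator is entire and $X$ has no common zeros, so $\psi$ is entire. For $t\in T$, choosing $G$ with $G(t)\ne0$, we find $\psi(t)=h(t)$. Thus, for any $F\in\ho$, both terms in \eqref{Phi} have residue $h(t)u_F(t)\mu(t)$ at $t$.
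\end{proof}

\subsection{The ordering lemma}
The auxiliary entire function in the next proof goes back to the proof of de Branges' Ordering Theorem \cite[Theorem 35]{dB}, which was adapted in \cite{ABB2} to certain Cauchy--de Branges spaces of finite order. Lemma \ref{small} allows us to use it without growth assumptions.

\begin{lemma}\label{order}
Let $Y\subset X$ be nearly invariant subspaces. If $Y\not\subset X'$, then $Y=X$. In particular, $\dim X/X'\le1$.
\end{lemma}

\begin{proof}
Take $G\in Y\setminus X'$ and $h\in L^2(\mu)$ such that $\ell_h=0$ on $X'$ and $\ell_h(G)=1$. Let $F\in X$, and let $\ell_g$ be any functional vanishing on $Y$. We have to show that $\ell_g(F)=0$. By Lemma \ref{psi} applied to $Y$ and $g$, and by \eqref{ratio}, the function
$$
\Phi:=\frac FG\,\Ca_gG-\Ca_gF=\frac{\Ca_hF}{\Ca_hG}\,\Ca_gG-\Ca_gF
$$
is entire. Apply Lemma \ref{small} to these four Cauchy transforms with $M=-1$ and $\eps\le1/2$. Since $\ell_h(G)=1$ and $\ell_g(G)=0$, we obtain
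$$
|z\Phi(z)+\ell_g(F)|\le\eps+2\eps\bigl(|\ell_h(F)|+1\bigr),\qquad z\notin\Omega.
$$
The components of $\Omega$ are bounded, so by the maximum principle this inequality holds everywhere. Putting $z=0$ and letting $\eps\to0$, we get $\ell_g(F)=0$.

For the last assertion take $Y=X'+\CC G$ with any $G\in X\setminus X'$.
\end{proof}

\subsection{Subspaces of codimension one}
The second part of the next lemma is the abstract Mittag-Leffler argument; compare \cite{Sch} for symmetric operators.

\begin{lemma}\label{codim}
Let $X\ne\{0\}$ be nearly invariant and $X'=X$. Then $X$ has no nearly invariant subspace of codimension $1$, and there is a nonzero $F$ with $F\cdot\PP\subset X$.
\end{lemma}

\begin{proof}
Suppose that $Y\subset X$ is nearly invariant and has codimension $1$. As $D_X$ is dense, there is $F\in D_X\setminus Y$. Then $(z-w)F\in Y$ for some $w\in\CC$, whence $F\in Y$, a contradiction.

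Let $X_k$ be the space of entire functions $F$ with $z^kF\in X$. Then $X_{k+1}\subset X_k$, and the norm $\|F\|_k:=\max_{0\le j\le k}\|z^jF\|$ is equivalent on $X_k$ to $\|z^kF\|$. Multiplication by $z^k$ maps $X_k$ onto the subspace $N_k\subset X$ of functions vanishing at $0$ to order at least $k$, and it maps $X_{k+1}$ onto $N_k\cap D_X$. Since $N_k$ is closed and has finite codimension, the dense linear subspace $D_X$ meets it in a dense subset. Thus $X_{k+1}$ is dense in $X_k$.

Take $F_0\in X$ with $\|F_0\|=1$, and then $F_{k+1}\in X_{k+1}$ with $\|F_{k+1}-F_k\|_k\le2^{-k-2}$. For each $j$ the sequence $\{z^jF_k\}_{k\ge j}$ converges in $X$. So $F=\lim F_k$ satisfies $F\cdot\PP\subset X$ and $\|F\|\ge1/2$.
\end{proof}

\subsection{Equivalence of (iii), (iv) and (v)}\label{equiv}
The implication (iv)$\Longrightarrow$(iii) is obvious.

\medskip
{\bf (iii)$\Longrightarrow$(v).} Assume that $\mathcal D:=\{F:F\cdot\PP\subset\ho\}$ is nonzero. If $F\in\mathcal D$ and $F(w)=0$, then $F/(z-w)\in\mathcal D$; in particular, $\mathcal D$ has no common zeros. Hence any $F\in X:=\overline{\mathcal D}$ with $F(w)=0$ is a limit of elements of $\mathcal D$ vanishing at $w$. Since division is continuous, $X$ is nearly invariant. Also $\mathcal D\subset D_X$, so $X'=X$, and (iii) fails by Lemma \ref{codim}.

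\medskip
{\bf (v)$\Longrightarrow$(iv).} By Lemmas \ref{order} and \ref{codim}, $\dim X/X'=1$ for every nonzero nearly invariant $X$. Define nearly invariant subspaces by transfinite induction:
\begin{equation}\label{chain}
\ho_0=\ho,\qquad\ho_{\alpha+1}=\ho_\alpha',\qquad\ho_\alpha=\bigcap_{\beta<\alpha}\ho_\beta\quad\text{for limit }\alpha.
\end{equation}
They decrease strictly as long as they are nonzero. As $\ho$ is separable, the first $\lambda$ with $\ho_\lambda=\{0\}$ exists and is countable. Let $Y\ne\{0\}$ be nearly invariant. The least ordinal $\beta$ with $Y\not\subset\ho_\beta$ is a successor, $\beta=\alpha+1$. Then $Y=\ho_\alpha$ by Lemma \ref{order}. \qed

\subsection{Proof of Corollary \ref{strong}}
By \cite[Theorem 1.8]{Bar}, $\ho$ has a nearly invariant subspace of codimension $N$ if and only if $\int|t|^{2N-2}d\mu<\infty$, and this subspace is then $\{F:\int t^ju_F\,d\mu=0,\ 0\le j<N\}$. So (iv) implies that $\PP\subset L^2(\mu)$ and that $\ho_\omega$ corresponds to the annihilator of $\PP$. It remains to recall that the density of $\PP$ implies (vi), and hence (iv). \qed

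%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Ordering theorem for the zeros}

In Subsections \ref{levels} and \ref{quot} we assume that conditions (iii)--(vi) hold, so that the chain is given by \eqref{chain}. For each $\alpha<\lambda$ we fix a unit vector $h_\alpha\in L^2(\mu)$ such that $\ell_{h_\alpha}$ vanishes on $\ho_{\alpha+1}$ but not on $\ho_\alpha$. Let $\psi_\alpha$ be the function given by Lemma \ref{psi} for $\ho_\alpha$ and $h_\alpha$.

\subsection{Levels}\label{levels}

\begin{lemma}\label{lev}
Let $\lev G=\beta$.
\begin{enumerate}
\item If $G(w)=0$, then $G/(z-w)$ has level $\beta+1$.
\item The function $G$ has finitely many zeros if and only if $\dim\ho_\beta<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $G_1=G/(z-w)$ lies in $\ho_{\beta+1}$, so this space is nonzero and $\ho_{\beta+2}$ has codimension $2$ in $\ho_\beta$. Suppose that $G_1\in\ho_{\beta+2}$, and put $Y=\ho_{\beta+2}+\CC G$. If $F\in\ho_{\beta+2}$ and $F+aG$ vanishes at $v$, then
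$$
\frac{F+aG}{z-v}=aG_1+\frac{F+a(v-w)G_1}{z-v}\in\ho_{\beta+2}.
$$
So $Y$ is nearly invariant, and $Y=\ho_\beta$ by Lemma \ref{order}. This contradicts the count of codimensions.

(ii) If $G$ has infinitely many zeros, then $\dim\ho_\beta=\infty$ by (i). If $G=pG_0$, where $p\in\PP$ and $G_0$ has no zeros, then $\{qG_0:\deg q\le\deg p\}$ is a nearly invariant subspace of $\ho_\beta$ containing $G$. By Lemma \ref{order} it equals $\ho_\beta$.
\end{proof}

\begin{lemma}\label{repr}
Let $G\in\ho_\beta$ be a nonzero function with infinitely many zeros, let $k\ge1$ and $h=h_{\beta+k}$. Then
$$
\frac{\psi_{\beta+k}\,G}A=Q+\Ca_hG,
$$
where $Q$ is a polynomial of degree at most $k-1$. If $\lev G=\beta$, the degree is exactly $k-1$.
\end{lemma}

\begin{proof}
Write $G=qG_1$, where $q$ is a monic polynomial of degree $k$ and $G_1\in\ho_{\beta+k}$. By Lemma \ref{psi}, $\psi_{\beta+k}G/A=q\,\Ca_hG_1$. Since $u_G=qu_{G_1}\in L^2(\mu)$, we have
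$$
Q(z):=q(z)\,\Ca_hG_1(z)-\Ca_hG(z)=\int\frac{q(z)-q(t)}{z-t}\,h(t)u_{G_1}(t)\,d\mu(t).
$$
This is a polynomial of degree at most $k-1$, and its coefficient at $z^{k-1}$ is $\ell_h(G_1)$. If $\lev G=\beta$, then $\lev G_1=\beta+k$ by Lemma \ref{lev}, and so $\ell_h(G_1)\ne0$.
\end{proof}

\subsection{Quotients of two functions}\label{quot}
The next proposition is the key step. It says that, away from small sets, a quotient of two elements of $\ho$, taken in the right order, behaves like an entire function divided by a polynomial.

\begin{proposition}\label{key}
Let $\lev F\le\lev G$, let $G$ have infinitely many zeros, and let $M\ge0$ be an integer. There exist finite measures $\nu_1,\dots,\nu_4$ on $T$, an entire function $\Phi$ and a polynomial $Q$ with the following property. Let $W\supset T$ be an open set such that $\Ca\nu_j(z)=O(|z|^M)$, $1\le j\le4$, as $z\to\infty$ outside $W$. Then for all sufficiently large $z\notin W$ we have $F(z)G(z)\ne0$ and
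\begin{equation}\label{asym}
\Bigl|\frac{G(z)}{F(z)}\Bigr|\lesssim1,\qquad|\Phi(z)|\ge1,\qquad\frac{F(z)}{G(z)}=\frac{\Phi(z)}{Q(z)}\bigl(1+O(|z|^{-1})\bigr).
\end{equation}
Moreover, for every bounded component $U$ of $W$ lying sufficiently far from the origin,
\begin{equation}\label{count}
n_F(U)-n_G(U)=n_\Phi(U)\ge0.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lev}, $F$ also has infinitely many zeros. Put $\alpha=\lev F$, $\beta=\lev G$, $k=M+2$, $g=h_{\alpha+k}$ and $h=h_{\beta+k}$. Lemmas \ref{psi} and \ref{repr} give
\begin{align*}
\psi_{\alpha+k}F/A&=P+\Ca_gF,&\psi_{\alpha+k}G/A&=P_1+\Ca_gG,\\
\psi_{\beta+k}F/A&=\Phi+\Ca_hF,&\psi_{\beta+k}G/A&=Q+\Ca_hG.
\end{align*}
Here $P$ and $Q$ are polynomials of degree exactly $M+1$, $P_1$ is a polynomial of degree at most $M+1$, and $\Phi$ is entire. Let $\nu_1,\dots,\nu_4$ be the measures whose Cauchy transforms appear in these formulas.

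For large $z\notin W$ we have $|P+\Ca_gF|\asymp|Q+\Ca_hG|\asymp|z|^{M+1}$, so $F(z)G(z)\ne0$. The first line now gives $|G/F|\lesssim1$. Then the second line gives $|\Phi+\Ca_hF|\gtrsim|z|^{M+1}$, whence $|\Phi|\gtrsim|z|^{M+1}$, and \eqref{asym} follows.

If $U$ is a bounded component of $W$ far from the origin, then $Q$ has no zeros in $U$, and $f=FQ/(G\Phi)$ satisfies $|f-1|<1$ on $\partial U$. The set $\{z\in U:|f(z)-1|\ge1\}$ is compact and contains all zeros and poles of $f$ in $U$. Surrounding it by a cycle in $U$ and applying the argument principle, we obtain \eqref{count}.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}\label{endmain}
The implication (ii)$\Longrightarrow$(i) is trivial.

\medskip
{\bf (iv)$\Longrightarrow$(ii).} Let $\lev F\le\lev G$. We show that $G/F$ has the required property. We may assume that $G$ has infinitely many zeros and that $M$ is a positive integer. Apply Lemma \ref{small}, with this $M$ and $\eps=1$, to the measures from Proposition \ref{key}, and take $W=\Omega$. All but finitely many zeros of $G$ lie in components $U$ of $\Omega$ for which \eqref{count} holds and $\diam U\le\inf_U|z|^{-M}$. In each of these components $G/F$ has at least as many poles as zeros, and we match them in any way.

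\medskip
{\bf (i)$\Longrightarrow$(v).} Suppose that $F\ne0$ and $F\cdot\PP\subset\ho$. Let $S$ be any unbounded set. Put $p_0=1$ and $p_k=(1-z/a_k)p_{k-1}$, where $a_k\in S$ is chosen so that $|a_k|\ge2^k$, $|a_k|>|a_{k-1}|$, and
$$
\|p_kF-p_{k-1}F\|=|a_k|^{-1}\|zp_{k-1}F\|\le2^{-k}.
$$
Passing to the limit, we get
\begin{equation}\label{prod}
F\,\Pi_S\in\ho,\qquad\Pi_S(z):=\prod_{k\ge1}\Bigl(1-\frac z{a_k}\Bigr),\qquad a_k\in S.
\end{equation}
Do this for $S=(1,\infty)$ and for $S=(-\infty,-1)$. The quotient of the two resulting elements of $\ho$ has infinitely many zeros on one ray and infinitely many poles on the other, and no other zeros or poles. So (i) fails. \qed

\subsection{Proof of Theorem \ref{zeros}}
If $z\notin V_M$, then $\dist(z,T)\ge(2+|z|)^{-M}$. Hence the Cauchy transform of any finite measure on $T$ is $O(|z|^M)$ outside $V_M$, and Proposition \ref{key}, with an integer exponent not less than $M$, applies to $W=V_M$. Note also that only finitely many components of $V_M$ meet any bounded set.

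Applying the proposition to the pairs $(F,F)$, $(G,G)$ and $(F,G)$, we get (i) and the first inequality in (ii); for functions with finitely many zeros there is nothing to prove. Fix $t_0\in T$. A nearly invariant subspace containing $F_0=A/(z-t_0)$ contains, for each $t\in T\setminus\{t_0\}$, the function $F_0+(t-t_0)F_0/(z-t)=A/(z-t)$, and so equals $\ho$. Thus $\lev F_0=0$, and comparing $F$ with $F_0$ gives the second inequality in (ii).

Let us prove (iii). If $F$ has finitely many zeros, then both conditions hold by Lemma \ref{lev}. So let $F$ have infinitely many zeros. If $\lev G=\lev F+j$, we divide $F$ by a polynomial of degree $j$ to get a function of the same level as $G$, and apply (ii) in both directions.

Conversely, let $n_F(U)=n_G(U)$ for all but finitely many $U$. Then $G$ has infinitely many zeros. By \eqref{asym}, \eqref{count} and the minimum principle, $|\Phi|\ge1$ outside a bounded set, so $\Phi$ is a polynomial. Hence $|F/G|\lesssim|z|^d$ for some $d\in\NN$ and all large $z\notin V_M$. Divide $F$ by a polynomial $p$ of degree $d+1$. If $\lev G\ge\lev F+\omega$, then $\lev(F/p)<\lev G$, and \eqref{asym} gives $|pG/F|\lesssim1$ for large $z\notin V_M$. The two estimates are incompatible, since the complement of $V_M$ is unbounded. \qed

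%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Localization and mutual localization}

This section contains the proof of Theorem \ref{compare}.

\subsection{Localization $\Longrightarrow$ Mutual Localization}
If mutual localization fails, then so does condition (v). By \eqref{prod}, every unbounded set contains infinitely many zeros of some nonzero element of $\ho$. \qed

\subsection{Mutual Localization and \eqref{holes} $\Longrightarrow$ Localization}
Since $\lambda$ is countable, we can choose $c_\alpha>0$ so that
$$
\sigma:=\sum_{\alpha<\lambda}c_\alpha|h_\alpha|^2\mu
$$
is a probability measure. Fix a large $j$. Put $\rho=|w_j|^{-M}$, let $N$ be the number of points of $T$ in $D(w_j,\rho)$, and remove from $D(w_j,\rho/2)$ the discs of radius $\delta=\rho/(4\sqrt{N+1})$ centered at these points. The remaining set $K$ does not meet $T$ and has area greater than $\rho^2/2$. For each $t\in T$, by \eqref{holes},
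$$
\int_K\frac{dx\,dy}{|x+iy-t|^2}\le\max\Bigl(\pi,\,2\pi\log\frac{2\rho}\delta\Bigr)\lesssim|w_j|^M.
$$
Integrating with respect to $\sigma$, we find a point $s_j\in K$ with $\int|s_j-t|^{-2}d\sigma(t)\lesssim|s_j|^{3M}$. By the Cauchy--Schwarz inequality,
$$
\Ca_{h_\alpha}G(s_j)=O(|s_j|^{3M/2}),\qquad j\to\infty,
$$
for every $\alpha<\lambda$ and $G\in\ho$. If $G\ne0$ has infinitely many zeros, Lemma \ref{repr} with $\beta=\lev G$ and $k-1>3M/2$ shows that $G(s_j)\ne0$ for large $j$. So we can take $S=\{s_j\}$. \qed

\subsection{A space with mutual localization only}\label{example}
Let $K_j=\{j-1\le|z|\le j\}$, $j\ge1$. We construct by induction a measure $\mu_j$ of total mass $m_j$, supported by a finite set $T_j$ in $\{j-1<|z|<j\}$.

For $i<j$ and $t\in T_1\cup\dots\cup T_i$, let $p_{i,t}$ be the Lagrange polynomial which equals $1$ at $t$ and vanishes at the other points of $T_1\cup\dots\cup T_i$. First choose $m_j>0$ so small that $m_j\max_{K_j}|p|^2\le2^{-j}$ for all these polynomials and for $p=1,z,\dots,z^j$.

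Next, the integral of $|w-t|^{-2}$ with respect to the normalized area measure on $K_j$ is infinite for every $w\in K_j$. By compactness, for some $\Lambda$ the integral of the continuous kernel $\min(\Lambda,|w-t|^{-2})$ exceeds $2j/m_j$ for all $w\in K_j$. Approximating the area measure by a finitely supported one and multiplying by $m_j$, we obtain $\mu_j$ with
\begin{equation}\label{pot}
\int\frac{d\mu_j(t)}{|w-t|^2}\ge j,\qquad w\in K_j.
\end{equation}

Put $T=\bigcup_jT_j$ and $\mu=\sum_j\mu_j$. The polynomials belong to $L^2(\mu)$, and $\|p_{i,t}-\mathbf 1_{\{t\}}\|^2_{L^2(\mu)}\le2^{-i}$. So they are dense, and $\ho$ has the mutual localization property by (vi).

Let $S$ be unbounded. If $S\cap T$ is infinite, then $A/(z-t_0)$, $t_0\in T$, has infinitely many zeros in $S$. Otherwise take $s_k\in S\setminus T$, $s_k\to\infty$. By \eqref{pot}, the norms of the functions $(s_k-t)^{-1}$ in $L^2(\mu)$ tend to infinity. After normalization these functions tend to zero pointwise on $T$, and hence weakly. A weakly null sequence of unit vectors contains a Riesz sequence, which becomes incomplete when its first term is removed. Thus there is a nonzero $u\in L^2(\mu)$ with $\Ca(u\mu)(s_k)=0$ for infinitely many $k$. So $\ho$ does not have the localization property. \qed

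\begin{remark}\label{mult}
{\rm For power separated $T$, localization is equivalent to the absence of nonzero functions with infinitely many multiple zeros \cite{ABB1,ABB3}. This is no longer true for general real $T$. Choose $m_j$ as above, with $[j,j+1]$ in place of $K_j$, and put the masses $m_j/2$ at the points $j$ and $j+\eps_j$, where $\eps_j=2^{-j}m_j$. The polynomials are again dense, so the space has the localization property. The function
$$
F(z)=\frac{A(z)}{z-1}\prod_{j\ge2}\frac{z-j}{z-j-\eps_j}
$$
has double zeros at $2,3,\dots$. Its partial products are bounded in $\ho$, because the residue at $j+\eps_j$ of their quotient by $A$ is $O(\eps_j)$ and $\sum_j\eps_j^2/m_j<\infty$. Hence $F\in\ho$.}
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{De Branges spaces with the localization property}

\subsection{Proof of Theorem \ref{dbthm}}
Write $\ho(E)=\ho(T,A,\mu)$ with $T\subset\RR$. By Theorem \ref{compare}, (i) is equivalent to the conditions of Theorem \ref{main}. They imply (ii) by Theorem \ref{zeros}(i), and (ii)$\Longrightarrow$(i) is trivial.

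By the axiomatic description of de Branges spaces \cite[Theorem 23]{dB}, a nonzero closed subspace of $\ho(E)$ is a de Branges subspace if and only if it is nearly invariant and invariant under $F\mapsto F^*$. If $X$ is $*$-invariant, then so is $X'$. Hence, if condition (v) of Theorem \ref{main} holds and $X$ is a de Branges subspace with $\dim X>1$, then $X'$ is a de Branges subspace of codimension $1$ in $X$. If (v) fails, then the space $\overline{\mathcal D}$ from Subsection \ref{equiv} is $*$-invariant. It is therefore an infinite-dimensional de Branges subspace, and it has no nearly invariant subspace of codimension $1$. \qed

\subsection{Proof of Theorem \ref{canthm}}
Call a point of $[0,L]$ regular if it does not lie in an indivisible interval, and put $\ho(E_0)=\{0\}$. We use the following facts of de Branges' theory (see \cite[Theorems 35--40]{dB} and \cite[Subsection 1.5]{ABB1}). The de Branges subspaces of $\ho(E_L)$ are the spaces $\ho(E_x)$ with regular $x>0$. For regular $y<x$, the space $\ho(E_y)$ has codimension $1$ in $\ho(E_x)$ if and only if $(y,x)$ is an indivisible interval. Thus condition (iii) of Theorem \ref{dbthm} holds exactly when every regular $x>0$ is the right endpoint of an indivisible interval. \qed

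%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Description of the spaces and of their attraction sets}

\subsection{Proof of Theorem \ref{crit}}
For $B\in\mathfrak B(T)$ and $k\ge0$ we have the classical expansion
$$
\frac{z^k}{B(z)}=\sum_{t\in\ZZ_B}\frac{t^k}{B'(t)(z-t)}
$$
(see \cite{BS}; the difference of the two sides is entire, of zero exponential type, and tends to zero along the imaginary axis). Consequently,
\begin{equation}\label{memb}
\frac{z^kA}B\in\ho\quad\Longleftrightarrow\quad\sum_{t\in\ZZ_B}\frac{|t|^{2k}}{\mu(t)|B'(t)|^2}<\infty.
\end{equation}
If $\kappa(B)=+\infty$, all these series converge. Then condition (v) fails, and there is no localization.

For the converse we use de Branges' theorem on the Bernstein problem \cite{dB0}, in the form given by M.~Sodin and P.~Yuditskii \cite{SY}. {\it Let $W:\RR\to(0,\infty]$ be lower semicontinuous and let $|x|^k/W(x)\to0$ as $|x|\to\infty$ for every $k$. If some nonzero measure $\nu$ with $\int W\,d|\nu|<\infty$ annihilates the polynomials, then there is a Hamburger class function $B$ such that $\sum_{x\in\ZZ_B}W(x)/|B'(x)|<\infty$.}

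Suppose that there is no localization, and let $u\ne0$ violate condition (vi). Then $|u(t)|^2\mu(t)$ decreases faster than any power of $|t|$. Put
$$
W(t)=\frac{(1+|t|)^{-K}}{|u(t)|\mu(t)}\quad\text{if }t\in T\text{ and }u(t)\ne0,\qquad W=\infty\quad\text{elsewhere}.
$$
Since $\mu(t)\lesssim1+t^2$, the theorem applies to $W$ and $\nu=u\mu$. It gives $B\in\mathfrak B(T)$ with $|B'|\gtrsim W$ on $\ZZ_B$. Hence
$$
\mu(t)|B'(t)|^2\gtrsim\frac{(1+|t|)^{-2K}}{|u(t)|^2\mu(t)},\qquad t\in\ZZ_B,
$$
and $\kappa(B)=+\infty$. This proves (i).

If \eqref{series} holds, then $F=A/B\in\ho$ by \eqref{memb}, and $T_F=T\setminus\ZZ_B$. Conversely, let $T\setminus T_F$ be infinite. By \cite[Lemmas 5.1 and 5.2]{ABB1}, there is a factorization $A=A_1B$ such that $A_1\in\ho$, the zero set of $A_1$ differs from $T_F$ by a finite set, $B$ is of zero exponential type, and \eqref{series} holds. A constant multiple of $B$ is real on $\RR$. All moments of $\mu$ are finite (see the proof of Corollary \ref{strong}), so \eqref{series} shows that this multiple is of Hamburger class. \qed

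\subsection{Proof of Theorem \ref{types}}
Any $B\in\mathfrak B(T)$ satisfies $|B'(t)|\lesssim e^{|t|}$. So, if $\mu(t)=e^{-t^2}$ at infinitely many zeros of $B$, then $\kappa(B)=-\infty$. In particular, for $\theta=1$ we can take $\mu(t)=e^{-t^2}$ on all of $T$. Assume from now on that $\theta\ge2$.

\medskip
{\it Step 1. The measure.} Choose $s_n\in T$, $n\in\NN$, so that $|s_1|\ge2$, $|s_{n+1}|\ge2|s_n|$ and $T\setminus\{s_n\}$ is infinite. For $I\subset\NN$ put
$$
L_I(n)=\sum_{m\in I,\ m<n}\log\Bigl|\frac{s_n}{s_m}\Bigr|,\qquad B_I(z)=\prod_{n\in I}\Bigl(1-\frac z{s_n}\Bigr).
$$
All terms of $L_I(n)$ are positive, and each fixed $m\in I$ contributes $(1+o(1))\log|s_n|$. By lacunarity, $\log|s_nB_I'(s_n)|=L_I(n)+O(1)$ for $n\in I$. Hence $B_I\in\mathfrak B(T)$ whenever $I$ is infinite.

Let $\eta=\theta$ if $\theta$ is a limit ordinal, and let $\eta+1=\theta$ otherwise. Take a map $\chi:\NN\to[0,\eta)$ which assumes each value infinitely often, and put $I_\xi=\{n:\chi(n)<\xi\}$. If $\theta$ is a successor, put $g\equiv0$. Otherwise fix ordinals $\theta_1<\theta_2<\dots$ with supremum $\theta$ and put $g(n)=\min\{j:\chi(n)<\theta_j\}$. Define
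$$
\mu(s_n)=|s_n|^{-2g(n)}\exp\bigl(-2L_{I_{\chi(n)+1}}(n)\bigr),\qquad\mu(t)=e^{-t^2}\quad\text{for }t\in T\setminus\{s_n\}.
$$
If the zero set of $B\in\mathfrak B(T)$ differs from $\{s_n:n\in I\}$ by a finite set, then $B/B_I$ is rational by Hadamard's theorem. So, for large $n\in I$,
\begin{equation}\label{log}
\tfrac12\log\bigl(\mu(s_n)|B'(s_n)|^2\bigr)=L_I(n)-L_{I_{\chi(n)+1}}(n)-g(n)\log|s_n|+O(\log|s_n|).
\end{equation}

\medskip
{\it Step 2. Localization.} Let $B\in\mathfrak B(T)$ and $\kappa(B)>-\infty$. Then $B$ has only finitely many zeros outside $\{s_n\}$. Put $I=\{n:B(s_n)=0\}$. The ordinals $\sup\{\chi(n)+1:n\in I,\ n\ge n_0\}$ do not increase with $n_0$, so they stabilize. Removing finitely many elements from $I$, we may assume that they all equal some $\xi\ge1$. Then $I\subset I_\xi$, and for each $\zeta<\xi$ there are infinitely many $n\in I$ with $\chi(n)\ge\zeta$.

Call $n\in I$ a record if $\chi(n)\ge\chi(m)$ for all $m\in I$, $m<n$. Given $\zeta<\xi$ and $n_0$, consider the first $n\in I$, $n>n_0$, for which $\chi(n)$ is not less than $\zeta$ and all $\chi(m)$ with $m\in I$, $m\le n_0$. It is a record. Thus there are infinitely many records, and for each $\zeta<\xi$ we have $\chi(n)\ge\zeta$ for all large records $n$. For a record $n$ the right-hand side of \eqref{log} equals
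\begin{equation}\label{rec}
-L_{I_{\chi(n)+1}\setminus I}(n)-g(n)\log|s_n|+O(\log|s_n|).
\end{equation}
Hence $\kappa(B)<+\infty$. By Theorem \ref{crit}(i), the space has the localization property.

\medskip
{\it Step 3. The attraction sets.} Let $B$ satisfy \eqref{series}. Then $\kappa(B)>-\infty$, so the first two terms of \eqref{rec}, which are nonpositive, must both be $O(\log|s_n|)$ along the records. Each $m\in I_\xi\setminus I$ belongs to $I_{\chi(n)+1}$ for all large records $n$, so $I_\xi\setminus I$ is finite. The boundedness of $g$ along the records shows that $\xi<\theta$ when $\theta$ is a limit ordinal; otherwise $\xi\le\eta<\theta$ automatically.

Conversely, let $1\le\xi<\theta$ and $I=I_\xi$. Then $g$ is bounded on $I$, and $I_{\chi(n)+1}\subset I$ for $n\in I$. By \eqref{log}, $\kappa(B_I)>-\infty$. Multiplying $B_I$ by a real polynomial with sufficiently many simple zeros, all taken from $T\setminus\{s_n\}$, we get a function in $\mathfrak B(T)$ which satisfies \eqref{series}.

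By Theorem \ref{crit}(ii), the attraction sets are exactly the sets $T\setminus\{s_n:n\in I_\xi\}$, $0\le\xi<\theta$. They decrease with $\xi$, and any two of them differ by an infinite set. \qed

\begin{thebibliography}{99}

\bibitem{ABB1} E. Abakumov, A. Baranov, Yu. Belov, Localization of zeros for Cauchy transforms, {\it Int. Math. Res. Not.} (2015), 6699--6733; arXiv:1312.6706.

\bibitem{ABB2} E. Abakumov, A. Baranov, Yu. Belov, Krein-type theorems and ordered structure for Cauchy--de Branges spaces, {\it J. Funct. Anal.} {\bf 277} (2019), 200--226; arXiv:1802.03385.

\bibitem{ABB3} E. Abakumov, A. Baranov, Yu. Belov, Localization of zeros in Cauchy--de Branges spaces, in: {\it Analysis of Operators on Function Spaces}, Birkh\"auser, 2019; arXiv:2206.13376.

\bibitem{ARS} A. Aleman, S. Richter, C. Sundberg, Nontangential limits in $\mathcal P^t(\mu)$-spaces and the index of invariant subspaces, {\it Ann. of Math.} {\bf 169} (2009), 449--490.

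\bibitem{Bar} A. Baranov, Cauchy--de Branges spaces, geometry of their reproducing kernels and multiplication operators, arXiv:2206.02175.

\bibitem{BMS} Yu. Belov, T. Mengestie, K. Seip, Discrete Hilbert transforms on sparse sequences, {\it Proc. London Math. Soc.} {\bf 103} (2011), 73--105.

\bibitem{BS} A. Borichev, M. Sodin, The Hamburger moment problem and weighted polynomial approximation on discrete subsets of the real line, {\it J. Anal. Math.} {\bf 76} (1998), 219--264.

\bibitem{dB0} L. de Branges, The Bernstein problem, {\it Proc. Amer. Math. Soc.} {\bf 10} (1959), 825--832.

\bibitem{dB} L. de Branges, {\it Hilbert Spaces of Entire Functions}, Prentice-Hall, Englewood Cliffs, 1968.

\bibitem{Sch} K. Schm\"udgen, On domains of powers of closed symmetric operators, {\it J. Operator Theory} {\bf 9} (1983), 53--75.

\bibitem{SY} M. Sodin, P. Yuditskii, Another approach to de Branges' theorem on weighted polynomial approximation, in: {\it Proceedings of the Ashkelon Workshop on Complex Function Theory} (1996), Israel Math. Conf. Proc. {\bf 11}, 1997, 221--227.

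\bibitem{T1} X. Tolsa, Painlev\'e's problem and the semiadditivity of analytic capacity, {\it Acta Math.} {\bf 190} (2003), 105--149.

\bibitem{T2} X. Tolsa, {\it Analytic Capacity, the Cauchy Transform, and Non-homogeneous Calder\'on--Zygmund Theory}, Progr. Math. {\bf 307}, Birkh\"auser, 2014.

\bibitem{Y} L. Yang, Aleman--Richter--Sundberg's theorem on $P^t(\mu)$-spaces, arXiv:1710.11293.

\end{thebibliography}

\end{document}
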